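\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{\mathbb{Z}}
\def\C{\mathcal}
\let\eps\varepsilon

\begin{document}

\title{Product-avoiding sets in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Erd\H{o}s--Moser problem in arbitrary groups. We prove that if any $k+1$ distinct elements $b_0,\dots,b_k$ of a finite subset $A$ of a group satisfy $b_ib_j\in A$ for some $i<j$, then all but $O_k(1)$ elements of $A$ lie in $O_k(1)$ subgroups of order $O_k(|A|)$. This extends the covering theorem of Tao and Vu from abelian groups to all groups. If products may be taken in either order, the statement fails in a wallpaper group, but remains true in the absence of odd torsion. In particular, the qualitative Erd\H{o}s--Moser theorem holds uniformly over all torsion-free groups.
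\end{abstract}

\maketitle

\section{Introduction}
Given a finite subset $A$ of a group, a set $B\subset A$ is called \emph{product-avoiding} (or \emph{sum-avoiding}, if the group is abelian) if no product of two distinct elements of $B$ belongs to $A$.

Erd\H{o}s and Moser~\cite{erdos} asked how large a sum-avoiding subset one is guaranteed in a set of $n$ integers, and this has become one of the central problems about sum-free sets. A greedy argument, which relies on the ordering of $\Z$, finds one of size about $\log n$; see~\cite{choi}. Sudakov, Szemer\'edi and Vu~\cite{ssv} improved this by an unbounded factor and Sanders~\cite{sanders} by a power of $\log n$, with further progress in~\cite{beker,zhi}. Ruzsa~\cite{ruzsa} showed that one cannot do better than $\exp(O(\sqrt{\log n}))$.

In the presence of torsion, even the qualitative statement fails, since a finite subgroup has no sum-avoiding subset of size two. Tao and Vu~\cite{tv} proved that in abelian groups this is the only obstruction: if $A$ has no sum-avoiding subset of size $k+1$, then all but $O_k(1)$ of its elements lie in at most $k$ finite subgroups, in each of which $A$ is dense. Their survey~\cite{tvs} gives more background.

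Much less is understood about products in infinite non-abelian structures. Leader, Letzter, Narayanan and Walters~\cite{llnw} drew attention to this gap, and showed that product-free subsets of a free semigroup have density at most $1/2$. Their two conjectures have since been proved by Ortega, Ru\'e and Serra~\cite{ors} and by Illingworth, Michel and Scott~\cite{ims}. These results concern dense subsets of free objects. Our aim here is to dispense with both density and freeness, and to treat arbitrary finite subsets of arbitrary groups. We know of no earlier version of the theorem of Tao and Vu in this generality.

\section{Our results}
Without commutativity, there are two natural quantities to consider. For a finite subset $A$ of a group, let $\phi(A)$ be the largest size of a product-avoiding subset of $A$. Let $\psi(A)$ be the largest length of a sequence $b_1,\dots,b_r$ of distinct elements of $A$ such that $b_ib_j\notin A$ whenever $i<j$. Then $\phi(A)\le\psi(A)$, with equality in abelian groups.

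If $A$ consists of $m$ finite subgroups and $r$ further elements, then $\psi(A)\le m+r$. Our main result says that every set for which $\psi$ is bounded makes up a positive proportion of a set of this form.

\begin{theorem}\label{main}
For every $k$, there is a $C=C(k)$ with the following property. If $A$ is a finite subset of any group and $\psi(A)\le k$, then there are at most $C$ finite subgroups, each of order at most $C|A|$, whose union contains all but at most $C$ elements of $A$.
\end{theorem}

One might expect the same conclusion whenever $\phi(A)$ is bounded. There is, however, a counterexample with no abelian analogue.

\begin{proposition}\label{example}
There is a group whose finite subgroups have order at most $3$, and which contains arbitrarily large finite sets $A$ with $\phi(A)\le6$.
\end{proposition}
\begin{proof}
Let $\omega=e^{2\pi i/3}$, and take the group of maps $z\mapsto\omega^jz+v$ of the complex plane with $v\in\Z[\omega]$. A finite subgroup contains no nontrivial translation, so has order at most $3$. Let $A$ consist of the rotations through $\pm2\pi/3$ about the points of $\Z[\omega]$ in a large disc centred at $0$.

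Among any seven elements of $A$, four have the same angle, and two of these have centres $p\ne q$ with $\operatorname{Re}(p\bar q)\ge0$. Writing $m=(p+q)/2$ and $d=(q-p)/2$, this means that $|d|\le|m|$. The two products of these rotations are rotations through the opposite angle, about the points $-\omega p-\omega^2q$ and $-\omega q-\omega^2p$ of $\Z[\omega]$. These are the points $c_\pm=m\pm\sqrt3\,id$, and
\begin{align*}
\min_{\pm}|c_\pm|^2-\max\{|p|^2,|q|^2\}&=2|d|^2-2\sqrt3\,|\operatorname{Im}(m\bar d)|-2|\operatorname{Re}(m\bar d)|\\
&\le2|d|^2-2|m||d|\le0.
\end{align*}
So one of the two products lies in $A$.
\end{proof}

This example consists of elements of odd order in a virtually nilpotent group. Our second result shows that odd torsion and virtual nilpotency are both unavoidable.

\begin{theorem}\label{second}
For every $k$, there is a $C=C(k)$ such that the following hold for every finite subset $A$ of any group with $\phi(A)\le k$.
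\begin{enumerate}[\rm(i)]
\item If the order of each element of $A$ is either infinite or a power of $2$, then the conclusion of Theorem~\ref{main} holds.
\item In general, all but at most $C$ elements of $A$ have finite order and lie in a union of at most $C$ virtually nilpotent subgroups.
\end{enumerate}
\end{theorem}

In particular, there is a function $f(n)\to\infty$ such that any $n$ elements of any torsion-free group contain a product-avoiding set of size $f(n)$. The greedy argument is of no help here, since such a group need not be orderable.

Like Tao and Vu, we work in an ultraproduct and study the squaring map in a locally compact model; in our setting, the model comes from the work of Hrushovski~\cite{hrush} and of Breuillard, Green and Tao~\cite{bgt}. Two features of the abelian case are lost: finitely many finite subgroups may generate an infinite group, and, as Proposition~\ref{example} shows, squaring need not expand anything. We deal with the first by covering $A$ with cosets, and only later converting these into subgroups. We deal with the second by examining the centres of the rotations that appear in the model.

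The proofs are given in Section~\ref{sec-proof}, and some remaining questions are discussed in Section~\ref{sec-conc}.

\section{Proofs of the main results}\label{sec-proof}

Fix $k\ge1$. Until the final deduction of the theorems, $G$ is a countably indexed non-principal ultraproduct of groups, and $A\subset G$ is an ultraproduct of finite sets with $\phi(A)\le k$.

Ultraproducts of subsets are called \emph{internal}, and ultraproducts of finite subsets \emph{hyperfinite}. The word `finite' keeps its standard meaning. For hyperfinite sets or nonstandard numbers, $X\lesssim Y$ means that the size of $X$ is at most a standard multiple of that of $Y$. An \emph{approximate group} is a symmetric hyperfinite set $P\ni1$ such that $P^2$ is covered by finitely many left translates of $P$. An internal subgroup $H$ is \emph{small} if $H\lesssim A$.

We use three known results, which we state in this language. The first is Tao's non-commutative Balog--Szemer\'edi--Gowers theorem~\cite[Section~5]{tao}.

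\begin{theorem}\label{bsg}
If $Y$ is hyperfinite and $y_1y_2=y_3y_4$ has $\gtrsim|Y|^3$ solutions in $Y$, then $|Y\cap xP|\gtrsim|Y|$ for some $x\in G$ and some approximate group $P\lesssim Y$.
\end{theorem}

The second is due to Breuillard, Green and Tao~\cite[Theorem~1.6]{bgt}.

\begin{theorem}\label{bgt}
Every approximate group $P$ is covered by finitely many left cosets of an internal subgroup $\Gamma$ that has an internal normal subgroup $H\subset P^4$ such that $\Gamma/H$ is nilpotent, with step and number of (internal) generators bounded by a standard integer.
\end{theorem}

The third is Hrushovski's locally compact model~\cite[Section~4]{hrush}; see also~\cite{bgt,h5}.

\begin{theorem}\label{model}
Let $Q$ be an approximate group, let $N=\bigcup_{n\in\mathbb N}Q^n$, and let $\mu$ be the Loeb measure on $N$ for which $\mu(F)$ is the standard part of $|F|/|Q|$ when $F$ is internal. There is a surjective homomorphism $\pi$ from $N$ to a second countable locally compact group $L$ such that
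\begin{enumerate}[\rm(a)]
\item $\pi(Q)$ is relatively compact, and the preimage of each compact set lies in some $Q^n$;
\item if $K\subset U\subset L$ with $K$ compact and $U$ open, then $\pi^{-1}(K)\subset F\subset\pi^{-1}(U)$ for some internal set $F$;
\item $\pi$ pushes $\mu$ forward to a Haar measure on $L$.
\end{enumerate}
\end{theorem}

We also need the following form of Ruzsa's covering argument.

\begin{lemma}\label{ruzsa}
If $P$ is an approximate group, $F$ is internal and $|aP\cap F|\gtrsim|P|$ for some $a\in G$, then $P$ is covered by finitely many left translates of $F^{-1}F$.
\end{lemma}
\begin{proof}
Let $T=(aP\cap F)^{-1}a\subset P$. The sets $gT$ with $g\in P$ lie in $P^2$, so there is a finite maximal disjoint collection $g_1T,\dots,g_rT$ of them. Then $P\subset\bigcup_ig_iTT^{-1}$, and $TT^{-1}\subset F^{-1}F$.
\end{proof}

Our first step shows that it is enough to cover $A$ by cosets. Note that if $D$ is a coset of a subgroup, then $DD^{-1}D=D$, and $D^{-1}D$ is a conjugate of that subgroup.

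\begin{lemma}\label{roots}
Suppose that $A$ is covered by cosets $C_1,\dots,C_t$ of internal subgroups. Then all but finitely many elements of $A$ lie in a finite union of internal subgroups $\Gamma$, each of which satisfies $|\Gamma:\Gamma\cap C_s^{-1}C_s|\le2^t$ for some $s$.
\end{lemma}
\begin{proof}
Call a finite list of internal cosets a \emph{near-cover} if it covers all but finitely many elements of $A$. We claim that for every near-cover $\C D$, there is a near-cover $\C D'$ such that each $D'\in\C D'$ satisfies $D'D'\subset D$ for some $D\in\C D$.

For $D\in\C D$ and $b\in G$, set
\[D_b=b^{-1}D\cap DD^{-1}b\qquad\text{and}\qquad D^b=Db^{-1}\cap bD^{-1}D.\]
Each of these sets is empty or a coset, and both $D_bD_b$ and $D^bD^b$ lie in $D$. If no finite list of such cosets is a near-cover, then we can choose distinct $b_1,b_2,\ldots\in A$ with $b_j\notin D_{b_i}\cup D^{b_i}$ for all $i<j$ and $D\in\C D$. Since $\phi(A)\le k$, Ramsey's theorem gives a subsequence in which either all the products $b_ib_j$ with $i<j$, or all the products $b_jb_i$ with $i<j$, lie in $A$. These products cannot all be equal, so on passing to a further subsequence, they all lie in a single $D\in\C D$. In the first case,
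\[b_2=b_1^{-1}(b_1b_2)=(b_2b_3)(b_1b_3)^{-1}b_1\in D_{b_1},\]
and in the second, symmetrically, $b_2\in D^{b_1}$. This contradiction proves the claim.

Apply the claim $t$ times, starting from $C_1,\dots,C_t$, and take the common refinement of the resulting $t+1$ near-covers. We obtain a near-cover by cosets $D$ such that each of $D,D^2,D^4,\dots,D^{2^t}$ lies in some $C_s$. Two of these sets lie in the same $C_s$, so $D^d\subset K=C_s^{-1}C_s$ for some $1\le d\le2^t$.

For $1\le j\le d$ and any $y\in D^{d-j}$, we have $D^j\subset Ky^{-1}$, so $KD^j$ is a single right coset of $K$. Each element of $D$ permutes the cosets $K,KD,\dots,KD^{d-1}$ by right multiplication. Hence $D$ lies in the stabiliser $\Gamma$ of this set of at most $d$ cosets, and $|\Gamma:\Gamma\cap K|\le d$.
\end{proof}

The next step passes from covering most of $A$ to covering all of it. By a \emph{family} we mean a collection $\C P$ of symmetric internal sets containing the identity, which includes $\{1\}$ and is closed under conjugation and under $P\mapsto P^2$. A set is \emph{$\C P$-covered} if it lies in finitely many left translates of members of $\C P$; this notion is invariant under translation on either side. An internal subset $Y$ of a nonempty hyperfinite set $X$ is \emph{$\C P$-diffuse in $X$} if $Y\gtrsim X$ and $|Y\cap aP|/|X|$ is infinitesimal for all $a\in G$ and $P\in\C P$.

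\begin{lemma}\label{cover}
Let $\C P$ be a family and let $X_0\subset A$ be internal. Suppose that $A\setminus X_0$ is $\C P$-covered but $A$ is not. Then there are internal sets $Y\subset X\subset X_0$, an approximate group $P\lesssim X$ and an element $x\in G$ such that
\begin{enumerate}[\rm(a)]
\item $A\setminus X$ is $\C P$-covered, and $Y$ is $\C P$-diffuse in $X$;
\item $Y\subset xP$, and both $x^{-1}Px$ and $xPx^{-1}$ are covered by finitely many left translates of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that no $X$ and $Y$ satisfy (a), and put $\eps=1/(5k(k+1))$. We construct internal sets $X_0\supset X_1\supset\cdots\supset X_k$ with each $A\setminus X_i$ being $\C P$-covered. They are necessarily nonempty.

Given $X_i$, let $\alpha$ be the supremum of the standard parts of $|I|/|X_i|$ over internal $\C P$-covered sets $I\subset X_i$, and take a sequence of such sets approaching it. By countable saturation, they all lie in an internal subset of $X_i$ whose relative size has standard part $\alpha$. If $\alpha<1$, the complement of this subset would be diffuse in $X_i$. So $\alpha=1$, and there is an internal $\C P$-covered set $I_i\subset X_i$ with $|X_i\setminus I_i|\le\eps|X_i|$.

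Cover $(A\setminus X_i)\cup I_i$ by $a_1P_1,\dots,a_tP_t$, where $P_s\in\C P$. Let $Z_i$ be the set of $y\in G$ such that $yX_i$ or $X_iy$ meets some $a_sP_s$ in at least $\eps|X_i|/t$ elements. We claim that $Z_i$ is $\C P$-covered. Fix $s$, and consider those $y$ for which $X_i\cap y^{-1}a_sP_s$ has at least $\eps|X_i|/t$ elements. A maximal pairwise disjoint collection of these intersections is finite; say it arises from $y_1,\dots,y_u$. By maximality, every such $y$ lies in one of the sets $a_sP_s^2a_s^{-1}y_j$. The same argument on the other side gives sets of the form $y_jP_s^2$. This proves the claim, and we set $X_{i+1}=X_i\setminus(I_i\cup Z_i)$.

Now choose $b_i\in X_i$ uniformly and independently for $0\le i\le k$. Let $i<j$, and condition on $b_j\in X_{i+1}$. The product $b_jb_i$ lies in $\bigcup_sa_sP_s$ with probability at most $\eps$, and in $X_i\setminus I_i$ with probability at most $\eps$. So it lies in $A$ with probability at most $2\eps$, as does $b_ib_j$. Also, $b_i=b_j$ with probability at most $\eps$. With probability at least $1/2$, therefore, we obtain a product-avoiding set of size $k+1$, which is a contradiction.

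So there are $X$ and $Y$ as in (a). Note that $X$ is infinite, since singletons are $\C P$-covered. Take $k+1$ independent random elements of $Y$. They are distinct except with infinitesimal probability, so some two of them have a product in $A$. Hence $\gtrsim|X|^2$ pairs from $Y$ have their product in $A$. As $Y$ is diffuse and $A\setminus X$ is $\C P$-covered, only an infinitesimal proportion of pairs have their product in $A\setminus X$. By the Cauchy--Schwarz inequality, $y_1y_2=y_3y_4$ has $\gtrsim|X|^3$ solutions in $Y$.

Take $x$ and $P$ from Theorem~\ref{bsg}, and replace $Y$ by $Y\cap xP$. This set is still diffuse, so the previous paragraph shows that $xp_1xp_2=xp_3xp_4$ has $\gtrsim|P|^3$ solutions in $P$. Rewriting this equation as $x^{-1}p_3^{-1}p_1x=p_4p_2^{-1}$ shows that
\[|x^{-1}P^2x\cap P^2|=|P^2\cap xP^2x^{-1}|\gtrsim|P|,\]
and (b) follows from Lemma~\ref{ruzsa}.
\end{proof}

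We now isolate what we need about locally compact groups. The structure theory used below can be found in~\cite{hr,mz}. A group is \emph{compact-by-nilpotent} if it has a compact normal subgroup with nilpotent quotient.

\begin{proposition}\label{lie}
Let $L$ be a second countable locally compact group that has an open compact-by-nilpotent subgroup but no compact open subgroup. Let $D$ be the support of a nonzero absolutely continuous measure on $L$. Suppose that $D$ is compact, and that $z^2\in D$ for all $z\in D$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item There are an open subgroup $L_0$ meeting $D$, a Lie group $E$ with identity component $M$, and a continuous surjective homomorphism $\theta\colon L_0\to E$ with compact kernel, with the following property. Every element of a component of $E$ meeting $\theta(D\cap L_0)$ has finite order, this order is not a power of $2$, and the element commutes with no nontrivial element of $M$.
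\item There are $z_0,\dots,z_k\in D$ such that $z_iz_j\notin D$ whenever $i<j$.
\end{enumerate}
\end{proposition}
\begin{proof}
By van Dantzig's theorem, the identity component $L^\circ$ is not compact. It lies in every open subgroup, so it is compact-by-nilpotent.

A cyclic subgroup of $L$ is either infinite and discrete, or relatively compact. Since $D$ is compact and closed under squaring, each $z\in D$ generates a relatively compact subgroup. Fix one such $z$. Every compact subgroup of the totally disconnected group $L/L^\circ$ lies in a compact open subgroup, so $z$ lies in an open subgroup $L_0$ with $L_0/L^\circ$ compact.

By the Gleason--Yamabe theorem, the quotient of $L_0$ by some compact normal subgroup is a Lie group with finitely many components. Its identity component is the image of $L^\circ$, and so is compact-by-nilpotent and non-compact. A connected nilpotent Lie group has a unique maximal compact subgroup, with simply connected quotient. We may therefore divide out by a further compact normal subgroup to obtain $\theta\colon L_0\to E$, where the identity component $M$ of $E$ is nontrivial, simply connected and nilpotent, and has finite index $m$.

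The set $D'=\theta(D\cap L_0)$ is the support of an absolutely continuous measure on $E$, and is closed under squaring. If $g\in D'$, then $g^m$ generates a relatively compact subgroup of $M$, so $g^m=1$. The map $g\mapsto g^m$ is real-analytic, and a component meeting $D'$ does so in positive measure. Hence $g^m=1$ for \emph{every} $g$ in such a component.

If such a $g$ commutes with $c\in M$, then $c^m=(gc)^m=1$, so $c=1$. As $M$ is torsion-free, the order of $g$ equals the order of its component in $E/M$. This is not a power of $2$: otherwise repeated squaring would show that $D'$ meets $M$, and then $M$ would be a torsion group. This proves (a).

For (b), we pass to $E/[M,M]$, whose identity component $V=M/[M,M]$ is a nonzero real vector space. Let $D''$ be the image of $D'$. By repeated squaring, we find $g\in D''$ of odd order greater than $1$. Let $\sigma$ be the linear map by which $g$ acts on $V$. Every element of $Vg$ has finite order, so $\sigma$ fixes no nonzero vector. As $\sigma$ has odd order, the same is true of each $\sigma^{2^j}$, and $\sigma$ has no real eigenvalue.

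Consequently, each element of $Vg^{2^j}$ equals $pg^{2^j}p^{-1}$ for a unique $p\in V$, which we call its \emph{centre}. Let $\Delta_j$ be the set of centres of the elements of $D''\cap Vg^{2^j}$. Squaring preserves centres, so $\Delta_j\subset\Delta_{j+1}$. The sequence $(g^{2^j})$ is periodic, so all the $\Delta_j$ are equal to a single compact set $\Delta$.

If two elements of $Vg$ have centres $p$ and $q$, then the centre $r$ of their product satisfies $(1-\sigma^2)r=(1-\sigma)p+\sigma(1-\sigma)q$. In other words,
\[r=p+(1+\sigma)^{-1}\sigma(q-p).\]
Choose a surjective real-linear map $\ell\colon V\to\mathbb C$ with $\ell\circ\sigma=\zeta\ell$, where $\zeta$ is not real. Put $u=\zeta/(1+\zeta)$, which is not real either. The compact set $\Lambda=\ell(\Delta)$ is the support of an absolutely continuous measure on $\mathbb C$, so it has no isolated points. It suffices to find $p_0,\dots,p_k\in\Lambda$ with
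\begin{equation}\label{goal}
p_i+u(p_j-p_i)\notin\Lambda\quad\text{whenever } i<j,
\end{equation}
since we may then lift these points to $D\cap L_0$.

Let $p\in\Lambda$ have maximal real part. We claim that there are points $q\in\Lambda$ arbitrarily close to $p$ with $p+u(q-p)\notin\Lambda$. If not, then multiplication by $u$ maps all sufficiently small elements of $\Lambda-p$ into $\Lambda-p$. As $u$ is not real, there is an $n_0$ such that for every $v\neq0$, one of $v,uv,\dots,u^{n_0}v$ has positive real part. Applying this to a very small nonzero $v\in\Lambda-p$ contradicts the choice of $p$, and proves the claim.

Now choose $p_k,p_{k-1},\dots,p_0$ in this order from among the points $q$ supplied by the claim. Since $\Lambda$ is closed, \eqref{goal} holds provided that each $p_i$ is taken close enough to $p$ in terms of the points already chosen.
\end{proof}

We can now prove the statement at the heart of both theorems. Let $\C S$ be the family of small subgroups.

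\begin{proposition}\label{key}
Suppose that $A$ is not $\C S$-covered. Then $\psi(A)>k$, and $A$ contains an element whose (nonstandard) order is a multiple of a standard integer that is not a power of $2$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{cover} with $\C P=\C S$ and $X_0=A$ to obtain $X$, $Y$, $P$ and $x$. By part (b) of that lemma, $Q=P\cup\{x,x^{-1}\}$ is an approximate group. We have $Y\subset Q^2$ and $X\lesssim Q\lesssim X$. Take $N$, $\mu$, $\pi$ and $L$ from Theorem~\ref{model}; note that $\mu(Y)>0$.

We first show that, up to null sets, $A\cap N$ lies in a bounded power of $Q$. Let $\C P$ consist of the small subgroups together with the approximate groups $P'\lesssim X$. Then $A$ is $\C P$-covered: otherwise Lemma~\ref{cover}, with $X_0=X$, would give a $\C P$-diffuse set inside a translate of a member of $\C P$. Consider the finitely many sets in such a cover.
\begin{itemize}
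\item A coset of a small subgroup $H$ meets each $Q^n$ in a null set. Otherwise, by Lemma~\ref{ruzsa}, finitely many cosets of $H$ would cover $Q^2\supset Y$, whereas $Y$ is $\C S$-diffuse.
\item If $P'\lesssim X$ is an approximate group and $aP'$ meets some $Q^n$ in positive measure, then $aP'$ is covered by finitely many left translates of $Q^{2n}$, by Lemma~\ref{ruzsa}. Hence $aP'\cap N$ lies in a bounded power of $Q$.
\end{itemize}
So there is an $n_0\ge2$ such that, with $B=A\cap Q^{n_0}$, the set $(A\cap N)\setminus B$ is null. Let $D$ be the support of the push-forward of $\mu|_B$ under $\pi$. This measure is nonzero and absolutely continuous, and $D$ is compact.

We claim that for any $z_0,\dots,z_k\in D$, not necessarily distinct, we have $z_iz_j\in D$ for some $i\ne j$, and that we may take $i<j$ if $\psi(A)\le k$. Suppose that $z_iz_j\notin D$ for all the pairs in question. Choose open neighbourhoods $U_i$ of the $z_i$ with $U_iU_j\cap D=\emptyset$ for all these pairs. By Theorem~\ref{model}(b), there are internal sets $B_i\subset B\cap\pi^{-1}(U_i)$ of positive measure. For each pair in question, the internal set $A\cap B_iB_j$ is null. Independent random elements $b_i\in B_i$ are therefore distinct, with $b_ib_j\notin A$ for all these pairs, except with infinitesimal probability. This contradicts the bound on $\phi(A)$ or $\psi(A)$ respectively, and proves the claim. Taking all the $z_i$ equal shows that $D$ is closed under squaring.

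We next check the other hypotheses of Proposition~\ref{lie}. If $L$ had a compact open subgroup, then its preimage would be a small subgroup by Theorem~\ref{model}, and finitely many of its cosets would cover $Y$. So $L$ has no compact open subgroup. Now take $\Gamma$ and $H\subset Q^4$ from Theorem~\ref{bgt}, applied to $Q$. Then $\mu(\Gamma\cap Q^2)>0$, so the closure of $\pi(\Gamma\cap N)$ is a subgroup of positive Haar measure, and hence is open. In it, the closure of $\pi(H)$ is a compact normal subgroup with nilpotent quotient.

Thus Proposition~\ref{lie} applies. Part (b) of that proposition and the claim above give $\psi(A)>k$.

Finally, take $L_0$, $\theta$, $E$ and $M$ from part (a), and let $W=\ker\theta$. By the definition of $D$, there is an $a\in B$ such that $\pi(a)\in L_0$ and $g=\theta(\pi(a))$ lies in a component meeting $\theta(D\cap L_0)$. Let $m$ be the order of $g$, which is not a power of $2$, and put $c=a^m\in\pi^{-1}(W)$. By Theorem~\ref{model}, there is a hyperfinite set $F$ with
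\[\pi^{-1}(W)\subset F\subset\pi^{-1}(\theta^{-1}(M)).\]

Let $r$ be a possibly nonstandard natural number with $c^r\in F$. Then $\theta(\pi(c^r))$ lies in $M$ and commutes with $g$, so it is trivial. Hence $c^r\in\pi^{-1}(W)$, and so $c^{r+1}\in F$. By internal induction, all powers of $c$ lie in $F$, and therefore in $\pi^{-1}(W)$. As $F$ is hyperfinite, the order of $a$ is a nonstandard natural number, say $mr+j$ with $0\le j<m$. Applying $\theta\circ\pi$ to $c^ra^j=1$ gives $g^j=1$, so $j=0$.
\end{proof}

It remains to return to finite sets.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{second}(i)]
Suppose that one of these statements fails for some $k$. For each $n$, take a counterexample $A_n$ with $C=n$, and let $A$ be the ultraproduct of these sets. In either case, Proposition~\ref{key} shows that $A$ is $\C S$-covered. By Lemma~\ref{roots}, all but finitely many elements of $A$ lie in finitely many small subgroups. By \L o\'s's theorem, there is then a single constant $C$ that works for infinitely many $A_n$, which is a contradiction.
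\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(ii)]
Let $\C N$ be the family of internal subgroups that have a hyperfinite normal subgroup whose quotient is nilpotent, with step and number of generators bounded by a standard integer. In any ultraproduct as above, $A$ is $\C N$-covered; otherwise the diffuse set provided by Lemma~\ref{cover} would be $\C N$-covered, by Theorem~\ref{bgt}.

Lemma~\ref{roots} and the argument of the previous proof now give a constant $C_1=C_1(k)$ with the following property. If $A$ is a finite set with $\phi(A)\le k$, then all but $C_1$ of its elements lie in at most $C_1$ subgroups $\Gamma$. Each such $\Gamma$ satisfies $|\Gamma:\Gamma\cap K|\le C_1$ for some group $K$ with a finite normal subgroup $H$, where $K/H$ is nilpotent of step at most $C_1$ on at most $C_1$ generators. The centraliser of $H$ in $K$ is nilpotent and has finite index, so $\Gamma$ is virtually nilpotent.

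Fix one such $\Gamma$, and let $X$ be the set of elements of $A\cap\Gamma$ of infinite order. We must bound $|X|$ in terms of $k$. By part (i), applied to $X$, it is enough to bound $\phi(X)$.

By a theorem of Jennings~\cite{jennings}, a nilpotent group of step $s$ on $t$ generators acts unipotently on its rational group algebra modulo the $(s+1)$th power of the augmentation ideal, and the kernel of this action is its finite torsion subgroup. This representation has dimension at most $1+t+\dots+t^s$. Apply this to $K/H$, regard the result as a representation of $\Gamma\cap K$, and induce it to $\Gamma$. We obtain a representation $\rho$ of $\Gamma$ with finite kernel, whose dimension $d$ is bounded in terms of $k$. With $m=C_1!$, the element $a^m$ lies in every conjugate of $\Gamma\cap K$ for each $a\in\Gamma$, so $\rho(a)^m$ is unipotent. Hence $a$ has finite order if and only if $\rho(a)^m=I$.

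Suppose that $\phi(X)$ is very large in terms of $r$ and $k$. Since $\phi(A)\le k$, Ramsey's theorem gives $b_1,\dots,b_r\in X$ such that $b_ib_j\in A\setminus X$ whenever $i<j$. These products lie in $\Gamma$, so they have finite order, whereas the elements $b_i^2$ do not. For a generic linear functional $\lambda$ on $d\times d$ matrices, the $r\times r$ matrix with entries
\[\lambda\big((\rho(b_i)\rho(b_j))^m-I\big)\]
is therefore triangular with nonzero diagonal, and so has rank $r$. On the other hand, each of its columns is given by a polynomial of degree at most $m$ in the $d^2$ entries of $\rho(b_i)$. Thus $r\le(d^2+1)^m$, which bounds $\phi(X)$ in terms of $k$ and completes the proof.
\end{proof}

\section{Conclusion}\label{sec-conc}

Our proofs give no explicit value for $C(k)$, and it would be interesting to find one, even for torsion-free groups. We have also not recovered two refinements that Tao and Vu obtain in the abelian case, namely that $k$ subgroups suffice and that $A$ is dense in each of them.

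Theorem~\ref{second} stops short of classifying the sets for which $\phi$ is bounded. The proof of Proposition~\ref{lie} shows where the exceptions come from: a compact set of rotations of odd order, whose centres lie in a real vector space. In the plane, a disc of centres works because the two products of a pair of nearby rotations have their centres on opposite sides of a line, so that one of them falls inside the disc. We suspect that nothing similar is possible in higher dimensions. As the only nontrivial rotations of odd order that preserve a planar lattice have order $3$, this leads us to the following conjecture.

\begin{conjecture}
For every $k$, there is a $C$ such that the conclusion of Theorem~\ref{main} holds whenever $A$ is a finite subset of a group with no element of order $3$ and $\phi(A)\le k$.
\end{conjecture}

\end{document}
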